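\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}

\title[Failure of analytic hypoellipticity]
{Failure of analytic hypoellipticity\\ by way of Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that $\p_x^2+(\p_y-mx^{m-1}\p_t)^2$ is not
analytic hypoelliptic for any integer $m\ge3$. It uses an initial value
problem on a fixed bounded interval, Montel's theorem, and a Fourier series.
\end{abstract}

\maketitle

\section{Introduction}

Analytic hypoellipticity of a differential operator $L$ means that a
distribution $u$ is real-analytic on every open set on which $Lu$ is.
For sums of squares of real-analytic vector fields, H\"ormander's bracket
condition gives the corresponding $C^\infty$ property \cite{H}, but not
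the analytic one \cite{BG}. Basic examples in $\RR^3$ are
\[
L=X^2+Y^2,\qquad X=\p_x,\qquad Y=\p_y-p(x)\p_t,\qquad p(x)=mx^{m-1}.
\]
The case $m=2$ is analytic hypoelliptic \cite{Ta,Tv}. Nonanalytic
solutions were found for odd $m\ge3$ in \cite{He,PR,HH}, and for even
$m\ge4$ by Christ \cite{C1,C2}. This note gives a simpler proof of
Christ's theorem, in which parity plays no part.

\begin{theorem}\label{main}
Let $m\ge3$ be an integer. Then $L$ is not analytic hypoelliptic in any
open set that meets the plane $x=0$.
\end{theorem}

The earlier proofs pass through a nonlinear eigenvalue problem on the
whole line: one seeks $\zeta\in\CC$ for which $F''=(\zeta-p)^2F$ has a
bounded solution $F\not\equiv0$. Christ, developing an idea from
\cite{CG}, constructs solutions with prescribed asymptotics at the
irregular singular points $\pm\infty$. He then estimates them for large
$\zeta$, and finds that their Wronskian has the nonintegral order
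$m/(m-1)$. O.~and R.~Costin \cite{CC} locate large eigenvalues of related
problems by asymptotic analysis. The shortest proof known to us is that of
Chanillo, Helffer and Laptev \cite{CHL}. It applies Lidskii's trace
theorem to the square of a non-selfadjoint matrix of operators, and it
relies on Schatten class estimates and on a trace identity obtained by
scaling.

We work on $[-1,1]$ instead, and so need neither analysis at infinity nor
operator theory. The theorem is traced to the fact that
\[
S(s)=\int_{-1}^1|s-p(x)|\,dx\qquad(s\in\RR)
\]
is not smooth at $s=0$ when $m\ge3$. (For $m=2$ it equals $2+s^2/2$ near
$0$.) This function is the exponential growth rate, on the real axis, of
a sequence of entire functions, and its singularity forces their zeros
to accumulate at the origin.

That last principle is classical. It underlies the Yang--Lee theory of
phase transitions \cite{YL}. The separation of variables below is that of
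\cite{He,C1}, and the plan of finding zeros by playing a complex upper
bound against real growth comes from \cite{CG,C1}. The growth rate itself
is the leading term of the WKB approximation, which we obtain from the
usual Riccati substitution.

Section 2 contains the whole proof of Theorem~\ref{main}. Section 3, which
is not needed for it, recovers two further results of \cite{C1}.

\section{Proof}

For a positive integer $n$ and $z\in\CC$, the function $e^{in(t+zy)}f(x)$
is annihilated by $L$ exactly when
\begin{equation}\label{ode}
f''=n^2(z-p)^2f.
\end{equation}
Every solution of \eqref{ode} satisfies
\begin{equation}\label{convex}
\tfrac12(|f|^2)''=|f'|^2+n^2|f|^2\,\Re\big[(z-p)^2\big].
\end{equation}

\begin{theorem}\label{zeros}
Let $m\ge3$ and $0<r\le1$. For infinitely many $n$ there exist $z$ with
$|z|<r$ and a solution $f\not\equiv0$ of \eqref{ode} with $f'(-1)=f(1)=0$.
\end{theorem}

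\begin{proof}[Proof of Theorem~\ref{main}]
Use Theorem~\ref{zeros} to choose $n_j,z_j,f_j$ for $j\ge1$, with $n_j$
strictly increasing, $n_j\ge j^2$ and $|z_j|<1/j$. Normalize $f_j$ so that
$|f_j|\le1$ on $[-1,1]$ and $f_j(x_j)=1$ at some $x_j\in[-1,1)$. The first
derivative of $|f_j|^2$ vanishes at $x_j$, even if $x_j=-1$, so the second
derivative is $\le0$ there. By \eqref{convex},
$|\Re z_j-p(x_j)|\le|\Im z_j|$. Hence $|p(x_j)|\le2/j$, and $x_j\to0$.

For $|x|<1$, $|y|<1$ and $t\in\RR$, put
\[
u(x,y,t)=\sum_{j=1}^\infty e^{-2n_j/j}\,e^{in_j(t+z_jy)}f_j(x).
\]
The $j$th term has modulus at most $e^{-n_j/j}\le e^{-j}$. Thus the series
converges uniformly, $u$ is continuous and $2\pi$-periodic in $t$, and
$Lu=0$ in the sense of distributions.

Suppose that $u$ were analytic near every point of the $t$-axis. By
periodicity and compactness there would be $\delta,M>0$ such that, for
all $|x|\le\delta$, the function $u(x,0,\cdot)$ extends holomorphically
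to $|\Im t|<2\delta$ with modulus at most $M$. Its $n$th Fourier
coefficient would then have modulus at most $Me^{-\delta n}$. Taking
$x=x_j$ and $n=n_j$ gives
\[
e^{-2n_j/j}\le Me^{-\delta n_j}\qquad\text{for all large }j,
\]
which is false. So $u$ fails to be analytic at some point $(0,0,t_0)$.
Translations in $y$ and $t$ commute with $L$, and carry this point to any
other point of the plane $x=0$.
\end{proof}

To prove Theorem~\ref{zeros}, let $f$ be the solution of \eqref{ode} with
$f(-1)=1$ and $f'(-1)=0$, and set $W_n(z)=f(1)$. Since the coefficient in
\eqref{ode} is a polynomial in $z$, the function $W_n$ is entire. We must
find zeros of $W_n$ near the origin.

\begin{lemma}\label{growth}
There is a constant $C$, independent of $n$, such that
\begin{equation}\label{upper}
|W_n(z)|\le C^n\qquad\text{for }|z|<1.
\end{equation}
For each $s\in(-1,1)$,
\begin{equation}\label{rate}
W_n(s)>0\qquad\text{and}\qquad\lim_{n\to\infty}\frac1n\log W_n(s)=S(s).
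\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{zeros}]
Suppose that for all large $n$, $W_n$ has no zero in the disc $|z|<r$.
It then has a holomorphic $n$th root there which is positive on $(-r,r)$.
These roots are bounded by $C$, so by Montel's theorem a subsequence
converges to a holomorphic function. By \eqref{rate} the limit equals
$e^{S}$ on $(-r,r)$. Therefore $S$ is smooth near $0$, and
$S(s)+S(-s)-2S(0)=O(s^2)$.

On the other hand, for $s>0$ we have $|s-p|+|s+p|=2\max(s,|p|)$, and
$|p(x)|\le mx^2$ on $[-1,1]$ because $m\ge3$. So for $0<s<1$,
\[
S(s)+S(-s)-2S(0)=2\int_{-1}^1(s-|p|)_+\,dx
\ge2\int_{-1}^1(s-mx^2)_+\,dx=\frac{8s^{3/2}}{3\sqrt m}.
\]
Letting $s\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
For $|z|<1$ the vector $v=(f,f'/n)$ satisfies $|v'|\le n(m+1)^2|v|$ on
$[-1,1]$. Gronwall's inequality gives \eqref{upper}.

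Now let $z=s$ be real. The function $q=|s-p|$ has Lipschitz constant at
most $K=m(m-1)$ on $[-1,1]$. Since $f''=n^2q^2f$, the real function $f$ is
convex for as long as it is positive, whence $f\ge1$ and $f'\ge0$ on
$[-1,1]$. Put $w=f'/(nf)$. Then
\[
w\ge0,\qquad w'=n(q^2-w^2),\qquad \frac1n\log W_n(s)=\int_{-1}^1w\,dx.
\]
The function $E=|w-q|$ is Lipschitz, and $w+q\ge E$. So almost everywhere
\begin{equation}\label{riccati}
E'=\operatorname{sgn}(w-q)\,(w'-q')\le K-n(w+q)E\le K-nE^2.
\end{equation}
Integration gives $n\int_{-1}^1E^2\,dx\le2K+E(-1)$, and $E(-1)=q(-1)$ does
not depend on $n$. By the Cauchy--Schwarz inequality
$\int_{-1}^1E\,dx\to0$. Hence
$\int_{-1}^1w\,dx\to\int_{-1}^1q\,dx=S(s)$.
\end{proof}

\section{Remarks}

\subsection*{Other coefficients}
Apart from the values of constants, Section 2 uses only that $p$ is real
and smooth on $[-1,1]$, vanishes there only at $0$, and is $O(x^2)$. Let
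$p$ be any nonconstant real-analytic, real-valued function with
$p'(x_0)=0$. A translation in $x$, the change of variable
$t\mapsto t+p(x_0)y$, and a dilation of all three variables by a common
factor bring it to that form. So $\p_x^2+(\p_y-p(x)\p_t)^2$ is not
analytic hypoelliptic near any point of the plane $x=x_0$. This is the
extension announced at the end of \cite[\S1]{C1}.

\subsection*{The problem on the whole line}
Return to $p=mx^{m-1}$, $m\ge3$. With other boundary conditions the same
argument yields a bounded solution $F\not\equiv0$ of $F''=(\zeta-p)^2F$
on $\RR$ for some $\zeta\in\CC$, which is \cite[Theorem 2]{C1}. Below,
$|z|<1$ and $C$ denotes constants depending only on $m$.

For $|x|\ge1$ we have $\Re[(z-p)^2]>0$, so by \eqref{convex} the squared
modulus of any solution of \eqref{ode} is convex on $[1,\infty)$ and on
$(-\infty,-1]$. Given $R\ge2$, the solution with Cauchy data $(1,0)$ at $R$
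therefore has nonincreasing modulus on $[1,R]$. Divide it by its value at
$1$. This gives a solution $g$, holomorphic in $z$, with $g(1)=1$ and
$|g|\le1$ on $[1,R]$. As $|g''|\le Cn^2$ on $[1,2]$, Taylor's formula on
$[1,1+1/n]$ shows that $|g'(1)|\le Cn$. For fixed $n$, apply Montel's
theorem to $z\mapsto g'(1)$ as $R\to\infty$, and argue likewise on the
left. We obtain solutions $g_\pm$, holomorphic in $z$ and real for real
$z$, with
\[
g_\pm(\pm1)=1,\qquad |g_\pm'(\pm1)|\le Cn,\qquad
|g_\pm(x)|\le1\quad\text{for }\pm x\ge1.
\]

Let $V_n(z)=n^{-1}\big(g_-'(1)-g_-(1)g_+'(1)\big)$. Gronwall's inequality
again gives $|V_n|\le C^n$. For real $z=s$ we have
$g_+'(1)\le0\le g_-'(-1)$. So the proof of Lemma~\ref{growth} applies to
$w=g_-'/(ng_-)$, with $E(-1)$ bounded in $n$. It gives
$\int_{-1}^1E\,dx\to0$ and $n^{-1}\log g_-(1)\to S(s)$. Since $E'\le K$ by
\eqref{riccati}, it follows that $E(1)\to0$, that is, $w(1)\to m-s>0$.
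Thus
\[
V_n(s)/g_-(1)=w(1)-g_+'(1)/n
\]
lies between two positive constants for large $n$. It is positive for
every $n$, because $g_-''=n^2q^2g_-$ forces $w(1)>0$. So $V_n$ satisfies
\eqref{upper} and \eqref{rate}, and the proof of Theorem~\ref{zeros} shows
that $V_n(z)=0$ for some $n$ and $z$. Then $g_-$ is a multiple of $g_+$,
hence bounded on $\RR$, and one takes $F(x)=g_-(n^{-1/m}x)$ and
$\zeta=n^{1-1/m}z$.

\begin{thebibliography}{CHL}

\bibitem[BG]{BG} M. S. Baouendi and C. Goulaouic,
\emph{Nonanalytic-hypoellipticity for some degenerate elliptic operators},
Bull. Amer. Math. Soc. \textbf{78} (1972), 483--486.

\bibitem[CHL]{CHL} S. Chanillo, B. Helffer and A. Laptev,
\emph{Nonlinear eigenvalues and analytic hypoellipticity},
J. Funct. Anal. \textbf{209} (2004), 425--443.

\bibitem[C1]{C1} M. Christ,
\emph{Some non-analytic-hypoelliptic sums of squares of vector fields},
Bull. Amer. Math. Soc. (N.S.) \textbf{26} (1992), 137--140.

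\bibitem[C2]{C2} M. Christ,
\emph{Certain sums of squares of vector fields fail to be analytic
hypoelliptic}, Comm. Partial Differential Equations \textbf{16} (1991),
1695--1707.

\bibitem[CG]{CG} M. Christ and D. Geller,
\emph{Counterexamples to analytic hypoellipticity for domains of finite
type}, Ann. of Math. (2) \textbf{135} (1992), 551--566.

\bibitem[CC]{CC} O. Costin and R. D. Costin,
\emph{Failure of analytic hypoellipticity in a class of differential
operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003),
21--45.

\bibitem[HH]{HH} N. Hanges and A. A. Himonas,
\emph{Singular solutions for sums of squares of vector fields},
Comm. Partial Differential Equations \textbf{16} (1991), 1503--1511.

\bibitem[He]{He} B. Helffer,
\emph{Conditions n\'ecessaires d'hypoanalyticit\'e pour des op\'erateurs
invariants \`a gauche homog\`enes sur un groupe nilpotent gradu\'e},
J. Differential Equations \textbf{44} (1982), 460--481.

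\bibitem[H]{H} L. H\"ormander,
\emph{Hypoelliptic second order differential equations},
Acta Math. \textbf{119} (1967), 147--171.

\bibitem[PR]{PR} Pham The Lai and D. Robert,
\emph{Sur un probl\`eme aux valeurs propres non lin\'eaire},
Israel J. Math. \textbf{36} (1980), 169--186.

\bibitem[Ta]{Ta} D. S. Tartakoff,
\emph{The local real analyticity of solutions to $\square_b$ and the
$\bar\partial$-Neumann problem}, Acta Math. \textbf{145} (1980), 177--204.

\bibitem[Tv]{Tv} F. Tr\`eves,
\emph{Analytic hypo-ellipticity of a class of pseudodifferential operators
with double characteristics and applications to the $\bar\partial$-Neumann
problem}, Comm. Partial Differential Equations \textbf{3} (1978), 475--642.

\bibitem[YL]{YL} C. N. Yang and T. D. Lee,
\emph{Statistical theory of equations of state and phase transitions.
I. Theory of condensation}, Phys. Rev. \textbf{87} (1952), 404--409.

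\end{thebibliography}

\end{document}
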